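\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,esint}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of the gradient potential estimate]
{A short proof of the gradient potential estimate for $k$-Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $2\le k<n$, Liu--Ma--Zang and He showed that a local average and a
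Wolff potential of the Hessian measure control the gradient of a weak
$k$-convex function. We give a short proof. A single two-point maximum
principle is applied to the solution itself, corrected by the solution
with the same right-hand side and zero boundary values. The proof needs
no $k$-harmonic replacement, no weak Dirichlet problem and no earlier
potential estimate, and it is the same in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the size of the gradient of a solution to
$\sigma_k(D^2u)=\mu$ when $\mu$ is a measure. The equation is understood
in the sense of Trudinger--Wang \cite{TW}, who attached a Hessian measure
$F_k[u]$ to every proper weak $k$-convex function.

Labutin \cite{Lab} bounded the values of such a function by a Wolff
potential of $F_k[u]$, and Phuc--Verbitsky \cite{PV} gave global versions.
For regular data, interior gradient bounds go back to Trudinger
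\cite{Tru97} and Chou--Wang \cite{CW}. A potential estimate for the
gradient, analogous to those for quasilinear equations \cite{DM,KM}, was
recently found by Liu--Ma--Zang \cite{LMZ} and, independently, by
He \cite{He}.

Both proofs rest on a Lipschitz stability estimate for equations with
constant right-hand side. To apply it, one first has to replace $u$ by
other functions, and afterwards to recover $Du$ from them. We prove a
one-sided stability estimate that allows a variable right-hand side and
has a constant independent of it. It applies to $u$ directly, so these
two stages are no longer needed.

\subsection{Main result}

Write $\sigma_j(A)$ for the sum of the principal $j\times j$ minors of a
symmetric matrix $A$, with $\sigma_0=1$. Let $\Gamma_k$ be the set of
symmetric $n\times n$ matrices with $\sigma_1,\dots,\sigma_k>0$.

\begin{definition}[\cite{TW}]
For an open set $\Omega\subset\R^n$, the class $\Phi_k(\Omega)$ of
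\emph{proper weak $k$-convex functions} consists of the upper
semicontinuous $u:\Omega\to[-\infty,\infty)$ that are finite somewhere in
each component and satisfy $D^2\varphi(x)\in\overline{\Gamma_k}$ whenever
$\varphi\in C^2$ touches $u$ from above at $x$.
\end{definition}

The relevant potential of a nonnegative Radon measure $\mu$ is
\[
 \W_k^R[\mu](x)=\int_0^R
 \left(\frac{\mu(B_t(x))}{t^{n-k}}\right)^{1/k}\frac{dt}{t}.
\]
The statement we prove is \cite[Theorem~1.2]{LMZ}.

\begin{theorem}\label{thm:main}
For $2\le k<n$ there is $C=C(n,k)$ with the following property. Whenever
$u\in\Phi_k(\Omega)$, $\mu=F_k[u]$, $B_R(x_0)\Subset\Omega$, and $x_0$ is
a Lebesgue point of $Du$,
\begin{equation}\label{eq:main}
 |Du(x_0)|\le\frac CR\fint_{B_R(x_0)}|u|+C\,\W_k^R[\mu](x_0).
\end{equation}
\end{theorem}

\begin{remark}
Unbounded functions and singular measures are included. Subtracting a
constant from $u$ and using Poincar\'e's inequality, one can replace the
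first term by $C\fint_{B_R(x_0)}|Du|$, which gives the form of the
estimate in \cite[Theorem~1.1]{He}. The proof below also covers $k=n$,
where Lemma~\ref{lem:matrix} holds vacuously.
\end{remark}

\subsection{Proof strategy and organization}

Let $u$ and $z\le0$ be smooth, with Hessians in $\Gamma_k$ and
$\sigma_k(D^2z)=\sigma_k(D^2u)$. For $G(x,y)=u(x)-u(y)+z(y)$ we show that
\begin{equation}\label{eq:idea}
 G\le L|x-y|+\delta\ \text{ in }B_r
 \quad\Longrightarrow\quad
 G\le\Bigl(L+64n\frac\delta r\Bigr)|x-y|\ \text{ in }B_{r/2}.
\end{equation}
On the $j$-th dyadic ball we take for $z$ the solution $z_j$ with zero
boundary values. The case $L=0$ of \eqref{eq:idea} bounds $z_{j+1}-z_j$
from above by the average of $|z_j|$, and the divergence theorem bounds
this average by the mass of the ball. The general case of
\eqref{eq:idea} turns the error into an increment of $L$. The increments
form the dyadic sum of the Wolff potential.

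The new ingredients are the term $z(y)$ in \eqref{eq:idea} and the
iteration on $G$ that it permits. The other ideas have been used before.
Doubling the variables with a concave modulus is the method of
Ishii--Lions \cite{IL}. Its use for $\sigma_k$, and the observation that
$L$ must keep the coefficient one, are due to
\cite[Proposition~2.8]{LMZ} and \cite[Lemma~3.2]{He}.
Lemma~\ref{lem:matrix} is a variant of the negative-direction inequality
of \cite{Tru97}; compare \cite[Lemma~2.7]{LMZ}. The weighted maximum in
Corollary~\ref{cor:value} is a standard device, used for $k$-harmonic
functions in \cite[Corollary~2.9]{LMZ}. Solutions with zero boundary
values serve as auxiliary functions in \cite{Lab,LMZ,He}.
Lemma~\ref{lem:mass} is known \cite{Lab}, and the boundary identity in
its proof also appears in \cite[Lemma~2.2]{He}. As in \cite{He}, we pass
to weak solutions in an inequality that involves finitely many scales.

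Subsection~\ref{sec:prelim} lists the quoted results and proves the
integral bound. Subsection~\ref{sec:stability} proves \eqref{eq:idea},
and Subsection~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Remark~\ref{rem:compare} compares the argument with the earlier ones.

\section{The pointwise gradient estimate}

\subsection{Preliminaries}\label{sec:prelim}

The letter $C$ denotes constants depending only on $n$ and $k$. We call a
function \emph{admissible} on a closed ball if it is smooth there and its
Hessian lies in $\Gamma_k$ at every point. Admissible functions are
subharmonic. We quote the following classical facts.

\begin{lemma}\label{lem:tools}
\leavevmode
\begin{enumerate}
\item[(i)] \textup{(\cite{Gar,CNS})} The set $\Gamma_k$ is an open convex
cone, preserved by orthogonal conjugation and by adding a nonnegative
matrix. If $A,M\in\Gamma_k$, then
$\sigma_k(A+M)^{1/k}\ge\sigma_k(A)^{1/k}+\sigma_k(M)^{1/k}$.

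\item[(ii)] \textup{(\cite{CNS})} If $B$ is a ball and
$f\in C^\infty(\overline B)$ is positive on $\overline B$, there is an
admissible $z$ on $\overline B$ with $\sigma_k(D^2z)=f$ and
$z|_{\partial B}=0$.

\item[(iii)] \textup{(\cite{TW})} Every $u\in\Phi_k(\Omega)$ lies in
$W^{1,1}_{\mathrm{loc}}(\Omega)$, and its mollifications have Hessians in
$\overline{\Gamma_k}$. The Radon measure $F_k[u]$ equals
$\sigma_k(D^2u)\,dx$ when $u$ is smooth. If $u_m,u\in\Phi_k(\Omega)$ and
$u_m\to u$ in $L^1_{\mathrm{loc}}$, then $F_k[u_m]\to F_k[u]$ locally
weakly.
\end{enumerate}
\end{lemma}

The size of the measure enters the proof only through the next lemma.

\begin{lemma}\label{lem:mass}
If $z$ is admissible on $\overline{B_r}$ and vanishes on $\partial B_r$,
then $z\le0$ and
\[
 \frac1r\fint_{B_r}|z|
 \le C\left(\frac1{r^{n-k}}\int_{B_r}\sigma_k(D^2z)\right)^{1/k}.
\]
\end{lemma}

\begin{proof}
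Replace $z$ by $z(rx)/r$ to make $r=1$. Subharmonicity gives $z\le0$ and
$z_\nu\ge0$, where $\nu$ is the outer normal. By Green's formula,
\[
 2n\int_{B_1}|z|=\int_{B_1}(1-|x|^2)\Delta z
 \le\int_{B_1}\Delta z=\int_{\partial B_1}z_\nu .
\]
The matrix $T^{ij}=\partial\sigma_k/\partial A_{ij}$, evaluated at
$D^2z$, is divergence free \cite{Rei}, and
$T^{ij}z_{ij}=k\sigma_k(D^2z)$. On $\partial B_1$ we have $Dz=z_\nu\nu$,
and $T[\nu,\nu]$ is $\sigma_{k-1}$ of the tangential block of $D^2z$.
This block is $z_\nu I_{n-1}$, so
\[
 k\int_{B_1}\sigma_k(D^2z)=\int_{\partial B_1}T[\nu,\nu]\,z_\nu
 =\binom{n-1}{k-1}\int_{\partial B_1}z_\nu^k .
\]
H\"older's inequality on $\partial B_1$ finishes the proof.
\end{proof}

\subsection{Lipschitz stability with a variable right-hand side}
\label{sec:stability}

Let $A'$ denote the matrix $A$ with its first row and column deleted.

\begin{lemma}\label{lem:matrix}
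If $A\in\Gamma_k$, $b>0$ and $A_{11}\le-nb$, then
$\diag(0,A'-bI)\in\Gamma_k$.
\end{lemma}

\begin{proof}
The average of $A$ and its conjugate by $\diag(-1,1,\dots,1)$ is
$\diag(A_{11},A')$. By Lemma~\ref{lem:tools}(i) this matrix lies in
$\Gamma_k$, and hence so does $\diag(-nb,A')$. The polynomials
$p_j(s)=\sigma_j(A'-sI)$ therefore satisfy
\[
 p_j(0)>nb\,p_{j-1}(0),\qquad p_j'=-(n-j)p_{j-1}\qquad(1\le j\le k).
\]
We claim that $p_0,\dots,p_k$ are positive and nonincreasing on $[0,b]$.
This is true for $p_0=1$. If it is true for $p_{j-1}$, then $p_j$ is
nonincreasing and $p_j(b)\ge p_j(0)-nb\,p_{j-1}(0)>0$. Thus
$\sigma_j(\diag(0,A'-bI))=p_j(b)>0$ for $1\le j\le k$.
\end{proof}

\begin{proposition}\label{prop:stability}
Let $u$ and $z$ be admissible on $\overline{B_r}$, with
$\sigma_k(D^2u)=\sigma_k(D^2z)$ and $z\le0$. If $L,\delta\ge0$ and
\begin{equation}\label{eq:hyp}
 u(x)-u(y)+z(y)\le L|x-y|+\delta\qquad(x,y\in B_r),
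\end{equation}
then
\begin{equation}\label{eq:concl}
 u(x)-u(y)+z(y)\le\Bigl(L+64n\frac\delta r\Bigr)|x-y|
 \qquad(x\in B_r,\ y\in B_{r/2}).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\delta>0$ and, by scaling, $r=1$. Put $b=32\delta$ and
$\phi(t)=Lt+\frac12nb\,t(4-t)$. Then $\phi''=-nb$, and
$(L+nb)t\le\phi(t)\le(L+2nb)t$ on $[0,2]$. Fix $y_0\in B_{1/2}$. It is
enough to show that
\[
 \Psi(x,y)=u(x)-u(y)+z(y)-\phi(|x-y|)-\frac b2|y-y_0|^2
\]
is nonpositive on $\overline{B_1}\times\overline{B_1}$, since
$\Psi(x,y_0)\le0$ gives \eqref{eq:concl} at $y=y_0$.

Suppose that $\Psi$ has a positive maximum at $(\bar x,\bar y)$, and let
$t=|\bar x-\bar y|$. Since $z\le0$, we have $t>0$. By \eqref{eq:hyp},
$nbt+\frac b2|\bar y-y_0|^2<b/32$. Hence $t<1/4$ and $|\bar y-y_0|<1/4$,
and both points are interior. Rotate so that $\bar x-\bar y=te_1$, and set
\[
 A=D^2u(\bar x),\qquad M=D^2u(\bar y)-D^2z(\bar y).
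\]
The second derivative test along $s\mapsto(\bar x+se_1,\bar y)$ gives
$A_{11}\le-nb$. Next, for $\xi=(\xi_1,\xi')\in\R^n$, move along
$s\mapsto(\bar x+s(0,\xi'),\,\bar y+s\xi)$. For small $s$ the distance
between the two points is $t-s\xi_1$, so the same test gives
\[
 A'[\xi',\xi']-M[\xi,\xi]+nb\,\xi_1^2-b|\xi|^2\le0 .
\]
Thus $M\ge\diag(0,A'-bI)$, and $M\in\Gamma_k$ by Lemma~\ref{lem:matrix}.
Lemma~\ref{lem:tools}(i) now yields
\[
 \sigma_k(D^2u(\bar y))=\sigma_k(D^2z(\bar y)+M)>\sigma_k(D^2z(\bar y)),
\]
contrary to the hypothesis.
\end{proof}

The two right-hand sides were compared at the single point $\bar y$, and
only admissibility was used at $\bar x$. For this reason neither the size
nor the oscillation of $\sigma_k(D^2u)$ appears in \eqref{eq:concl}. The
case $L=0$ gives a bound for function values.

\begin{corollary}\label{cor:value}
Let $v\le0$ and $z\le0$ be admissible on $\overline{B_r}$, with
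$\sigma_k(D^2v)=\sigma_k(D^2z)$. Then
\[
 z\le v+C\fint_{B_r}|v|\qquad\text{in }B_{r/2}.
\]
\end{corollary}

\begin{proof}
Take $r=1$. It suffices to bound
$S=\max_{\overline{B_1}}(1-|y|)^n(z-v)(y)$ by $C\int_{B_1}|v|$, and we may
assume $S>0$. Let the maximum be attained at $y_0$, and put
$d=(1-|y_0|)/2$ and $m=(z-v)(y_0)$, so that $S=(2d)^nm$. On $B_d(y_0)$ we
have $1-|y|\ge d$, and hence $z-v\le2^nm$. Since $v\le0$,
\[
 v(x)-v(y)+z(y)\le2^nm\qquad(x,y\in B_d(y_0)).
\]
Proposition~\ref{prop:stability} on this ball, with $L=0$ and $y=y_0$,
gives
\[
 v(x)+m\le2^{n+6}n\,m\,\frac{|x-y_0|}{d}\qquad(x\in B_d(y_0)).
\]
So $v\le-m/2$ on $B_{\theta d}(y_0)$, where $\theta=2^{-n-7}/n$.
Integrating over that ball gives $d^nm\le C\int_{B_1}|v|$.
\end{proof}

\subsection{Proof of the main estimate}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $x_0=0$ and $r_j=2^{-j-1}R$ for $j\ge0$. We estimate the seminorms
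\[
 N_r(u)=\frac1r\fint_{B_r}\fint_{B_r}|u(x)-u(y)|\,dx\,dy .
\]

\smallskip\noindent\emph{Step 1.}
Suppose that $u$ is admissible on $\overline{B_R}$. Let
$z_0=u-\max_{\overline{B_{r_0}}}u$. For $j\ge1$, use
Lemma~\ref{lem:tools}(ii) to find an admissible $z_j$ with
\[
 \sigma_k(D^2z_j)=\sigma_k(D^2u)\ \text{ in }B_{r_j},\qquad
 z_j=0\ \text{ on }\partial B_{r_j}.
\]
For every $j\ge0$, the function $z_j$ is nonpositive on
$\overline{B_{r_j}}$ and solves the same equation as $u$. Put
$a_j=r_j^{-1}\fint_{B_{r_j}}|z_j|$. Corollary~\ref{cor:value} on
$B_{r_{j+1}}$ gives a fixed constant $C_1=C_1(n)$ such that
\begin{equation}\label{eq:change}
 z_{j+1}\le z_j+C_1r_ja_j\qquad\text{in }B_{r_{j+2}}.
\end{equation}
We claim that, with $L_j=256\,nC_1\sum_{0\le i<j}a_i$,
\begin{equation}\label{eq:induction}
 u(x)-u(y)+z_j(y)\le L_j|x-y|\qquad(x,y\in B_{r_{j+2}}).
\end{equation}
For $j=0$ the left side is $u(x)-\max_{\overline{B_{r_0}}}u\le0$. If
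\eqref{eq:induction} holds for $j$, then \eqref{eq:change} gives
\[
 u(x)-u(y)+z_{j+1}(y)\le L_j|x-y|+C_1r_ja_j\qquad(x,y\in B_{r_{j+2}}).
\]
Since $r_j=4r_{j+2}$, Proposition~\ref{prop:stability} on $B_{r_{j+2}}$
gives \eqref{eq:induction} for $j+1$.

Using \eqref{eq:induction} for both $(x,y)$ and $(y,x)$, we find
\[
 |u(x)-u(y)|\le L_j|x-y|+|z_j(x)|+|z_j(y)|\qquad(x,y\in B_{r_{j+2}}).
\]
Averaging gives $N_{r_{j+2}}(u)\le C(a_0+\dots+a_j)$. By the mean value
inequality, $\max_{\overline{B_{r_0}}}u\le2^n\fint_{B_R}|u|$, so
$a_0\le CR^{-1}\fint_{B_R}|u|$. Lemma~\ref{lem:mass} bounds $a_i$ for
$i\ge1$. Therefore
\begin{equation}\label{eq:finite}
 N_{r_{j+2}}(u)\le\frac CR\fint_{B_R}|u|
 +C\sum_{i=1}^{j}
 \left(\frac{F_k[u](\overline{B_{r_i}})}{r_i^{\,n-k}}\right)^{1/k}
 \qquad(j\ge1).
\end{equation}

\smallskip\noindent\emph{Step 2.}
Now let $u\in\Phi_k(\Omega)$, and let $u_\varepsilon$ be its
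mollification at scale $\varepsilon$ plus $\varepsilon|x|^2$. For small
$\varepsilon$ these functions are admissible on a fixed closed ball
slightly larger than $\overline{B_R}$, and they converge to $u$ in $L^1$
there. The weak convergence in Lemma~\ref{lem:tools}(iii) gives
$\limsup_{\varepsilon\to0}F_k[u_\varepsilon](\overline{B_{r_i}})
\le\mu(\overline{B_{r_i}})$, because these sets are compact. Hence
\eqref{eq:finite} holds for $u$ and each fixed $j$.

On each of the disjoint intervals $r_i<t<2r_i$ we have
$\mu(\overline{B_{r_i}})\le\mu(B_t)$. The sum in \eqref{eq:finite} is thus
at most $C\W_k^R[\mu](0)$ for every $j$. Finally, let
$\ell(x)=Du(0)\cdot x$. Then $N_r(\ell)=c(n)|Du(0)|$ with $c(n)>0$. Since
$0$ is a Lebesgue point of $Du$, Poincar\'e's inequality gives
\[
 N_r(u-\ell)\le C\fint_{B_r}|Du-Du(0)|\to0\qquad(r\to0).
\]
So $N_r(u)\to c(n)|Du(0)|$, and letting $j\to\infty$ in \eqref{eq:finite}
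proves \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:compare}
The proof in \cite{LMZ} solves weak Dirichlet problems for truncations of
$\mu$ and orders the solutions by the weak comparison principle. It
extends the stability estimate to weak $k$-harmonic functions by
approximation, and it bounds the errors by the potential estimate of
\cite{Lab,PV}. That step requires $n>2k$, so variables are added when
$n\le2k$. Separate arguments start the iteration and identify the
gradient, and two lemmas on potentials give the passage to weak
solutions. The proof in \cite{He} follows Labutin's method and modifies
$u$ by solving Dirichlet problems on a family of shells. Besides the
stability estimate and the inequality of Lemma~\ref{lem:mass}, it uses
interior estimates from \cite{TW} and integral bounds for $|Du|$
developed in \cite[Section~2]{He}. In the proof above, the only
auxiliary problems are classical ones on balls with zero boundary values,
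and all pointwise comparisons between solutions come from
Proposition~\ref{prop:stability}.
\end{remark}

\begin{remark}
The potential estimate for function values, which is an input in
\cite{LMZ}, is here a by-product. Summing \eqref{eq:change} gives
$-z_0\le|z_j|+C_1\sum_{i<j}r_ia_i$ in $B_{r_{j+1}}$. Average over this
ball, apply Lemma~\ref{lem:mass}, and approximate as in Step~2. The
averages of a subharmonic function converge to its value at the center,
so we recover Labutin's bound \cite{Lab} in the form
\[
 -u(x_0)\le C\fint_{B_R(x_0)}|u|
 +C\int_0^R\left(\frac{\mu(B_t(x_0))}{t^{n-2k}}\right)^{1/k}\frac{dt}{t}.
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{CNS}
L.~Caffarelli, L.~Nirenberg and J.~Spruck,
\emph{The Dirichlet problem for nonlinear second order elliptic
equations, III: Functions of the eigenvalues of the Hessian},
Acta Math. \textbf{155} (1985), 261--301.

\bibitem{CW}
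K.-S.~Chou and X.-J.~Wang,
\emph{A variational theory of the Hessian equation},
Comm. Pure Appl. Math. \textbf{54} (2001), 1029--1064.

\bibitem{DM}
F.~Duzaar and G.~Mingione,
\emph{Gradient estimates via non-linear potentials},
Amer. J. Math. \textbf{133} (2011), 1093--1149.

\bibitem{Gar}
L.~G\aa rding,
\emph{An inequality for hyperbolic polynomials},
J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{He}
R.~He,
\emph{Gradient estimates for Hessian equations with measure data},
arXiv:2610.38846 (2026).

\bibitem{IL}
H.~Ishii and P.-L.~Lions,
\emph{Viscosity solutions of fully nonlinear second-order elliptic
partial differential equations},
J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem{KM}
T.~Kuusi and G.~Mingione,
\emph{Linear potentials in nonlinear potential theory},
Arch. Ration. Mech. Anal. \textbf{207} (2013), 215--246.

\bibitem{Lab}
D.~A.~Labutin,
\emph{Potential estimates for a class of fully nonlinear elliptic
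equations},
Duke Math. J. \textbf{111} (2002), 1--49.

\bibitem{LMZ}
H.~Liu, S.~Ma and S.~Zang,
\emph{Gradient potential estimates for $k$-Hessian equations},
arXiv:2611.08184 (2026).

\bibitem{PV}
N.~C.~Phuc and I.~E.~Verbitsky,
\emph{Quasilinear and Hessian equations of Lane--Emden type},
Ann. of Math. (2) \textbf{168} (2008), 859--914.

\bibitem{Rei}
R.~C.~Reilly,
\emph{On the Hessian of a function and the curvatures of its graph},
Michigan Math. J. \textbf{20} (1973), 373--383.

\bibitem{Tru97}
N.~S.~Trudinger,
\emph{Weak solutions of Hessian equations},
Comm. Partial Differential Equations \textbf{22} (1997), 1251--1261.

\bibitem{TW}
N.~S.~Trudinger and X.-J.~Wang,
\emph{Hessian measures II},
Ann. of Math. (2) \textbf{150} (1999), 579--604.

\end{thebibliography}

\end{document}
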